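# ASYMPTOTIC THEORY FOR MARKOV CHAIN IMPORTANCE SAMPLING WITH ESTIMATED WEIGHTS

Claude

*Autonomous unpublished manuscript*

We study the Monte Carlo estimator that weights each point generated by a Markov chain by the inverse of the average of all the sampling densities used in the run. It is known as the likelihood estimator of Kong, McCullagh, Meng, Nicolae and Tan, and as Markov chain importance sampling. Every weight depends on the whole trajectory, and the large sample theory has remained open. Using regeneration and the deletion of tours, we prove consistency and asymptotic normality without smoothness assumptions. The limiting variance has no autocovariance terms, is at most that of independent importance sampling from the stationary density, and can be estimated without tuning parameters. For normalizing constants computed from Gibbs output, we prove convergence at rate $n^{-1}$ and identify the limit law. Examples show that the exponent in our main moment condition cannot be lowered and that ergodicity alone does not give consistency.

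**1. Introduction.** Markov chain output is usually summarized by an ergodic average. An alternative is to treat all simulated points, including rejected proposals, as an importance sample. This yields normalizing constants as well as expectations, and the chain need not have the target as its invariant law. Let $Z_0,Z_1,\ldots$ be a Markov chain and let $Y_i$ be a fixed function of $Z_i$. Suppose that, given the past, $Y_i$ has a known density $q(Z_{i-1},\cdot)$ with respect to a measure $\mu$. The integral $I=\int f\,d\mu$ is then estimated by

$$
(1.1)\qquad \hat I_n=\frac1n\sum_{i=1}^n\frac{f(Y_i)}{\hat p_n(Y_i)},\qquad \hat p_n(y)=\frac1n\sum_{j=0}^{n-1}q(Z_j,y).
$$

Kong et al. [9] derived (1.1) from a likelihood for the baseline measure. They observed that, for a normalizing constant computed from Gibbs output, its error decreases like $n^{-1}$, against $n^{-1/2}$ for the method of Chib [4]. Tan [15, 16] established variance comparisons for rejection and independence sampling, and proposed approximate variance estimators for general chains. Schuster and Klebanov [14] proposed (1.1) for Metropolis–Hastings and unadjusted Langevin algorithms. They proved limit theorems for the version in which $\hat p_n$ is replaced by its unknown limit. They left the analysis of (1.1) itself open, while reporting that it often performs considerably better. Rudolf and Sprungk [13] treated the version with denominator $q(Z_{i-1},Y_i)$.

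Several related methods are better understood. In [1, 11] a fresh sample is drawn after the proposal density has been constructed. The adaptive scheme of [5] uses similar weights, and [10] proved consistency for a modification of it. Kernel density estimators appear as denominators in [6] and, for Markov chains, in [2], where rates are obtained for compactly supported integrands under smoothness conditions. For independent samples, [7] showed that estimating a known sampling density can reduce variance.

Here we establish consistency, asymptotic normality and consistent variance estimation for (1.1) as it stands, from any initial distribution. We also find the limit law at rate $n^{-1}$ in the Gibbs case. To our knowledge, these are the first limit theorems for (1.1) with general state-dependent proposals. The density $q$ need only be measurable, and the denominator need not be bounded away from zero.

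Section 2 sets up the estimator in terms of regeneration tours, and Section 3 states the results. Section 4 contains efficiency comparisons and counterexamples, and Section 5 notes some limitations. All proofs are in Section 6.

**2. Estimated weights and regeneration.** The variables $Z_i$ and $Y_i$ take values in standard Borel spaces $\mathcal Z$ and $\mathcal Y$. The measure $\mu$ is $\sigma$-finite, $q$ is finite and jointly measurable, and $f\in L^1(\mu)$. The formulation includes the following samplers.

(i) In the Metropolis–Hastings algorithm, $Z_i=(Y_i,X_i)$, where $Y_i$ is proposed from $X_{i-1}$ and $X_i$ is the state after acceptance or rejection.

(ii) For a chain with a transition density, such as the unadjusted Langevin algorithm or a systematic scan Gibbs sampler, $Y_i=Z_i$.

(iii) In the two-block Gibbs sampler for a density $\pi(y,u)$, $Z_i=(Y_i,U_i)$, where $Y_i\sim\pi(\cdot|U_{i-1})$ and $U_i\sim\pi(\cdot|Y_i)$. If $f$ is the unnormalized marginal density of $Y$, then (1.1) averages Chib's estimate of the normalizing constant over all sampled points.

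Let $P$ be the transition kernel and $\Pi$ its invariant law. Define

$$
p(y)=\int q(z,y)\,\Pi(dz),\qquad d\nu=p\,d\mu,\qquad w=f/p,\qquad k(z,y)=q(z,y)/p(y).
$$

Where $p$ is zero or infinite, set $w=0$ and $k=1$. We write $\nu(h)=\int h\,d\nu$, $\|h\|^2=\nu(h^2)$ and $Qh(z)=\nu\{k(z,\cdot)h\}$, taking $Qh(z)=0$ if this integral diverges.

CONDITION (A). The chain is positive Harris recurrent and $p>0$ $\mu$-almost everywhere. Moreover, $P(z,\cdot)\ge s(z)\psi(\cdot)$ for a probability measure $\psi$ and a measurable $s\ge0$ with $\Pi(s)>0$.

In example (i), the minorization holds if the product of the proposal density and the acceptance probability is bounded away from zero on $D\times D$, for some set $D$ of positive $\mu$-measure and positive stationary probability.

By the splitting construction [12], the chain regenerates from state $z$ with probability $s(z)$, and its next state then has law $\psi$. The path consists of a finite initial segment $\xi_0$ followed by i.i.d. tours $\xi_1,\xi_2,\ldots$, which are independent of $\xi_0$. A generic tour $\xi$ has length $\tau$ with $m=E\tau<\infty$, and

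$$
(2.1)\qquad E\sum_{i\in\xi}h(Z_i)=m\,\Pi(h).
$$

For a tour, put

$$
\eta(h)=\sum_{i\in\xi}h(Y_i),\qquad \kappa(y)=\sum_{i\in\xi}k(Z_i,y),\qquad H(y)=\tau+\kappa(y),
$$

$$
\Delta(h)=\eta(h)-\nu(\kappa h),\qquad \Lambda(h)=\eta(h)+\nu(\kappa h).
$$

A subscript $b$ refers to $\xi_b$. We have $\nu(\kappa)=\tau$. By (2.1), $E\kappa(y)=m$ for every $y$, and $E\eta(h)=m\nu(h)$ for nonrandom $h$.

The difficulty with (1.1) is that $Y_i$ influences the later terms of its own denominator. The weights are therefore not predictable, and $\hat I_n-I$ is not a martingale average. We measure the effect of a tour on its own weights by

$$
(2.2)\qquad \delta_n=E\Lambda\{|w|\min(1,H/n)\},
$$

where $\Lambda$ and $H$ come from the same tour. By dominated convergence, $\delta_n\to0$.

**3. Asymptotic properties.** Condition (A) is assumed throughout, and the initial distribution is arbitrary. We use two further conditions, one for each rate of convergence.

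CONDITION (B). $\|w\|<\infty$ and $E\Lambda\{|w|H^{1/2}\log(1+H)\}<\infty$.

CONDITION (C). $f=Ip$ with $I\ne0$, and $E\Lambda(H)<\infty$.

If $w$ and $k$ are bounded, Condition (B) holds when $E\{\tau^{3/2}\log(1+\tau)\}<\infty$. This is weaker than the condition $E\tau^2<\infty$ commonly imposed for ergodic averages of bounded functions. Corollary 3.1 and Theorem 3.4 give sufficient conditions in the unbounded case.

3.1. *General integrands.* Define

$$
M_n=\sum_{i=1}^n\{w(Y_i)-Qw(Z_{i-1})\},\qquad \sigma^2=\nu(w^2)-\Pi\{(Qw)^2\}.
$$

THEOREM 3.1. (i) *If $\delta_n\log n\to0$, then $\hat I_n\to I$ in probability.*

(ii) *If $\|w\|<\infty$, then*

$$
(3.1)\qquad \hat I_n-I=M_n/n+O_p(\delta_n\log n)+o_p(n^{-1/2}).
$$

(iii) *Under Condition* (B), *$n^{1/2}(\hat I_n-I)\to N(0,\sigma^2)$ in distribution.*

The variance is the stationary mean of $\operatorname{Var}\{w(Y_i)|Z_{i-1}\}$. To first order, the points thus behave like a stratified sample with one stratum for each sampling density. This confirms the heuristic descriptions in [14, 16].

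For variance estimation, let $\hat w_i=f(Y_i)/\hat p_n(Y_i)$ and $a_{ji}=q(Z_{j-1},Y_i)/\{n\hat p_n(Y_i)\}$, and set

$$
(3.2)\qquad \hat\sigma_n^2=\frac1n\sum_{j=1}^n\min_{c\in\mathbb R}\sum_{i=1}^na_{ji}(\hat w_i-c)^2.
$$

This uses only quantities already computed for (1.1). In particular, regeneration times need not be identified.

THEOREM 3.2. *Under Condition* (B), *$\hat\sigma_n^2\to\sigma^2$ in probability.*

COROLLARY 3.1. *Let $\mu$ be Lebesgue measure on a Borel subset of $\mathbb R^d$, and let $q$ be bounded. Suppose that $\nu(|w|^\alpha)$, $E\tau^{1+\beta}$ and $\int|y|^t\,\nu(dy)$ are finite for positive numbers $\alpha,\beta,t$ satisfying*

$$
(3.3)\qquad \frac2\alpha+\frac1\beta+\frac dt<1.
$$

*Then Condition* (B) *holds. If $\sigma>0$, then $n^{1/2}(\hat I_n-I)/\hat\sigma_n\to N(0,1)$ in distribution.*

For a geometrically ergodic chain, $\tau$ has a finite exponential moment [8]. When $q$ is bounded and $\nu$ has all moments, (3.3) then requires only $\alpha>2$. This is the moment assumption under which [14] treated known weights.

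REMARK. The mean $\theta$ of a function $h$ under an unnormalized density $\pi$ is estimated by the ratio of the estimators (1.1) for $f=h\pi$ and $f=\pi$. Suppose that both integrands satisfy Condition (B). Applying Theorem 3.1 to $f=(h-\theta)\pi$ shows that the ratio is asymptotically normal with variance $\sigma^2/(\int\pi\,d\mu)^2$.

3.2. *Normalizing constants from Gibbs output.* When $f$ is proportional to $p$, we have $\sigma=0$ and the convergence is faster. Let $(v_l)$ be an orthonormal basis of the centered functions in $L^2(\nu)$. Let $(W_l,G_l)_{l\ge1}$ be a centered Gaussian family whose covariances are $1/m$ times those of $(\Delta(v_l),\nu(\kappa v_l))_{l\ge1}$. Under Condition (C), Anscombe's theorem identifies it as the finite-dimensional limit of

$$
n^{-1/2}\sum_{i=1}^n\bigl(v_l(Y_i)-Qv_l(Z_{i-1}),\;Qv_l(Z_{i-1})\bigr),\qquad l\ge1.
$$

THEOREM 3.3. *Under Condition* (C),

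$$
(3.4)\qquad n(1-\hat I_n/I)\to\frac{E\Delta(\kappa)}m+\sum_l\{W_lG_l-E(W_lG_l)\}
$$

*in distribution, where the series converges in quadratic mean.*

THEOREM 3.4. (i) *Suppose that $P$ has a density with respect to $\Pi$ that belongs to $L^2(\Pi\otimes\Pi)$, and that $E_\Pi k(Z_0,Y_0)<\infty$. Then $E\Lambda(H)<\infty$.*

(ii) *For the two-block Gibbs sampler, let $f=Ip$ with $I\neq0$, and suppose that $\pi(y,u)^2/\{\pi(y)\pi(u)\}$ is integrable. Let $\lambda_1,\lambda_2,\ldots$ be the canonical correlations of $Y$ and $U$, that is, the nonzero singular values of $h\mapsto E\{h(Y)|U\}$ on centered functions. Then*

$$
(3.5)\qquad n(1-\hat I_n/I)\to\sum_l(\lambda_l^2\zeta_l^2+\lambda_l\zeta_l\zeta_l')
$$

*in distribution, where all the $\zeta_l$ and $\zeta_l'$ are independent standard normal variables.*

The limit (3.5) has mean $\sum\lambda_l^2$ and variance $\sum(\lambda_l^2+2\lambda_l^4)$. The rate $n^{-1}$ is therefore exact unless $Y$ and $U$ are independent.

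**4. Comparisons and examples.**

4.1. *Efficiency.* Since $\Pi(Qw)=I$, we have $\sigma^2\le\nu(w^2)-I^2$. The right side is the variance of independent importance sampling from $p$. When $q>0$, the estimator with denominators $q(Z_{i-1},Y_i)$ has asymptotic variance $\iint f^2/q\,d\mu\,d\Pi-I^2$. By Jensen's inequality, this is at least $\nu(w^2)-I^2$.

For a comparison with known weights on the same path, let $Y_i=Z_i$. Suppose that $w-I$ has unit variance and is an eigenfunction of $P$ with eigenvalue $\lambda\in(-1,1)$. The asymptotic variance is $(1+\lambda)/(1-\lambda)$ with known weights and $1-\lambda^2$ with estimated weights. Estimation helps exactly when $\lambda>0$. At $\lambda=0.9$ the two variances are $19$ and $0.19$.

4.2. *Limits of the theory.* In both examples below $f=p$, so that $w=1$, $I=1$ and the estimator with known weights has no error.

For the first, fix $0<t\le1$. Let $Y_i=Z_i\in[1,\infty)$, let $p(y)=p_j\propto j^{-1-t}$ on $[j,j+1)$, and put

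$$
q(z,y)=\tfrac12\,1(\lfloor y\rfloor=\lfloor z\rfloor)+\tfrac12\,p(y).
$$

The chain is uniformly ergodic with invariant density $p$. We start it in stationarity and take $s=1/2$ and $\psi=\nu$.

For the second, let $\mathcal Y$ be the disjoint union of $\{0\}$ and sets $\mathcal A_r$ of sizes $J_r=\lceil\exp(4^r)\rceil$, $r\ge1$, with counting measure. The chain starts in a rest state, where $Y=0$. From there it enters an excursion of type $r$ with probability $\theta_r=2^{-r}/J_r$, and otherwise stays at rest. The entry state also has $Y=0$. The excursion then samples all elements of $\mathcal A_r$ uniformly without replacement and returns to rest. During an excursion, the state records $r$ and the list drawn so far, and $Y$ is the latest element.

PROPOSITION 4.1. *Both chains satisfy Condition* (A).

(i) *In the first example, $E\Lambda(H^a)<\infty$ for all $0<a<t/(1+t)$. Yet for some $c>0$ and all large $n$,*

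$$
\Pr\{1-\hat I_n\ge cn^{-t/(1+t)}\}\ge1/2.
$$

(ii) *In the second example, $\hat I_n$ is not bounded in probability.*

The case $t=1$ shows that the exponent $1/2$ in Condition (B) cannot be lowered. The case $t<1$ shows that uniform ergodicity and bounded weights do not ensure the root-$n$ rate. Since $\delta_n$ always tends to zero, part (ii) shows that the factor $\log n$ cannot be deleted from Theorem 3.1.

**5. Discussion.** We have assumed a one-step minorization. With several steps the tours become dependent, and we have not treated that case. Condition (B) is sharp in the sense of Proposition 4.1, but we do not claim that it is necessary for each individual chain. Finally, the results concern a fixed chain as $n\to\infty$. Slow mixing and high dimension can make $\delta_n$ large at practical sample sizes, so a small value of $\hat\sigma_n$ does not by itself show that a run is long enough.

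**6. Proofs.**

6.1. *Preliminary lemmas.* As in [2], we work with tours. An $o_p$ or $O_p$ statement that holds conditionally on almost every value of $\xi_0$ also holds unconditionally. We therefore fix $\xi_0=(Z_0,\ldots,Z_{\tau_0-1})$ and take $n$ large. The letter $C$ denotes constants not depending on $n$. Tour indices start at one unless stated otherwise. Put

$$
n_0=n-\tau_0+1,\qquad L_b=\tau_1+\cdots+\tau_b,\qquad N=\min\{b:L_b\ge n_0\}.
$$

Then $Z_n$ lies in $\xi_N$, $N\le n$, and $N/n\to1/m$ almost surely.

Let $S(y)=\sum_{j<n}k(Z_j,y)$ and $K_i=S(Y_i)/n$, so that $\hat I_n=n^{-1}\sum_iw(Y_i)/K_i$. For each $y$, $S(y)/n\to1$ almost surely. Since $Y_1,\ldots,Y_{\tau_0}$ are independent of $\xi_2,\xi_3,\ldots$, it follows that

$$
(6.1)\qquad K_i\to1\quad\text{almost surely for }i\le\tau_0.
$$

LEMMA 6.1. (i) *For $h\in L^2(\nu)$, $E\Delta(h)=0$ and $E\Delta(h)^2\le9m\|h\|^2$.*

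(ii) *If $F\ge0$ and $\xi'$ is an independent tour of length $\tau'$, then*

$$
EF(\xi_1,\ldots,\xi_{N-1};\xi_N)\le E\Bigl\{\tau'\max_{0\le l<n}F(\xi_1,\ldots,\xi_l;\xi')\Bigr\}.
$$

*In particular, any fixed, almost surely finite function of a tour is $O_p(1)$ when evaluated at $\xi_N$.*

PROOF. The mean in (i) is zero by (2.1). Index a tour by $1,\ldots,\tau$ and continue the chain for one step. Then

$$
\Delta(h)=\sum_{i=1}^{\tau}\{h(Y_{i+1})-Qh(Z_i)\}+h(Y_1)-h(Y_{\tau+1}).
$$

The event $\{\tau\ge i\}$ is determined before the transition from $Z_i$. The sum is thus a stopped martingale, with second moment at most $m\|h\|^2$ by (2.1). The last two terms obey the same bound, because (2.1) implies $\psi\le m\Pi$.

For (ii), decompose according to the events $\{N=l+1\}=\{n_0-\tau_{l+1}\le L_l<n_0\}$, and replace $\xi_{l+1}$ by $\xi'$. At most $\tau'$ values of $l$ satisfy $n_0-\tau'\le L_l<n_0$. ∎

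We next control small denominators. Let $r=\lfloor3n/(4m)\rfloor$ and

$$
u_n(y)=\Pr\Bigl\{\sum_{c\le r}\kappa_c(y)-\max_{c\le r}\kappa_c(y)<\frac n2\Bigr\},\qquad A_n=\sum_{i=1}^n\frac{|w(Y_i)|}{S(Y_i)}\,1(K_i<1/2).
$$

LEMMA 6.2. *We have $\nu(|w|u_n)\le C\delta_n$ and $A_n=O_p(\delta_n\log n)$. If $E\|\kappa\|^2<\infty$, then $\Pr(\min_iK_i<1/2)\to0$.*

PROOF. Fix $y$, and put $\gamma_n(y)=E\{\kappa(y)\min(1,\kappa(y)/n)\}$ and $X_c=\min\{\kappa_c(y),n/16\}$. Then $EX_c\ge m-16\gamma_n$ and $EX_c^2\le n\gamma_n$. For large $n$ we have $rm\ge23n/32$. If $\gamma_n\le1/512$, it follows that $E\sum_{c\le r}X_c\ge11n/16$. The event defining $u_n$ implies $\sum_{c\le r}X_c<9n/16$, so Chebyshev's inequality gives $u_n\le64\gamma_n$. In all cases, therefore,

$$
(6.2)\qquad u_n(y)\le512\,\gamma_n(y).
$$

This proves the first assertion.

Write $S_i=\sum_{j<i}k(Z_j,\cdot)\le S$. Conditioning on the past of each draw gives

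$$
\Pr\{S(Y_i)<1/n\text{ for some }\tau_0<i\le n\}\le E\int\sum_{i\le n}k(Z_{i-1},y)\,1\{S_i(y)<1/n\}\,\nu(dy)\le\frac1n.
$$

By this bound, (6.1) and the law of large numbers, we may restrict attention to the event on which $N>r+1$, all $S(Y_i)\ge1/n$, and $K_i\ge1/2$ for $i\le\tau_0$.

Assign each remaining draw $Y_{j+1}$ to the tour $b$ that contains $Z_j$. This draw is determined by $\xi_b$ and $\xi_{b+1}$. Let $V_b$ be the sum of $\kappa_c$ over a fixed set of $r-1$ indices in $\{1,\ldots,r+1\}\setminus\{b,b+1\}$. Let $\kappa_{b,j}$ be the part of $\kappa_b$ accumulated up to and including time $j$. Then $S\ge V_b+\kappa_{b,j}$ for $j<n$, so the contribution of tour $b$ to $A_n$ is at most

$$
2\sum_{j\in\xi_b}\left[\frac{|w|\,1(V_b+\kappa_{b,j}<n/2)}{n^{-1}+V_b+\kappa_{b,j}}\right](Y_{j+1}).
$$

Given $V_b$ and the tour up to time $j$, the draw $Y_{j+1}$ has $\nu$-density $k(Z_j,\cdot)$. We apply the inequality

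$$
\sum_j\frac{x_j}{a+x_1+\cdots+x_j}\le\log\Bigl(1+\frac1a\sum_jx_j\Bigr),\qquad a>0,\ x_j\ge0.
$$

It shows that the expectation of the bound for tour $b$ is at most

$$
(6.3)\qquad 2\int|w|\,E\left[1(V<n/2)\log\Bigl\{1+\frac{\min(\kappa_1,n)}{n^{-1}+V}\Bigr\}\right]d\nu,\qquad V=\sum_{c=2}^r\kappa_c.
$$

At a fixed $y$, sum the expression in square brackets over the $r$ choices of the distinguished tour. All terms vanish outside the event defining $u_n$. The term for the largest $\kappa_c$ is at most $\log(1+n^2)$. Any other nonzero term is at most $2\kappa_c/\sum_{a\le r}\kappa_a$, and these bounds sum to at most two. By exchangeability, (6.3) is at most

$$
2r^{-1}\{2+\log(1+n^2)\}\,\nu(|w|u_n).
$$

Summing over $b\le n$ proves the second assertion.

For the last assertion, the expected number of draws that are assigned to some tour $b\le n$ and satisfy $V_b(Y_{j+1})<n/2$ is at most $nm\,\nu(u_n)$. For fixed $y$, choose $L$ with $E\min\{\kappa(y),L\}>0.9m$. Hoeffding's inequality for these truncated variables shows that $u_n(y)$ decreases exponentially. By (6.2), $nu_n(y)\le512E\kappa(y)^2$. Hence $n\nu(u_n)\to0$ by dominated convergence. ∎

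Define $\varphi(x)=1/\max(x,1/2)-1$. Then $|\varphi|\le1$ and $|\varphi(x)-\varphi(x')|\le4\min(1,|x-x'|)$. Moreover,

$$
(6.4)\qquad \Bigl|\hat I_n-\frac1n\sum_{i=1}^nw(Y_i)\{1+\varphi(K_i)\}\Bigr|\le A_n.
$$

For a finite set $J$ of tour indices, delete the tours in $J$ and move the later tours forward to fill the gap. That is, put

$$
S^J=\sum_{c\notin J}\kappa_c\,1\Bigl(\sum_{a<c,\ a\notin J}\tau_a<n_0\Bigr),\qquad \varphi^J=\varphi(S^J/n).
$$

We write $\varphi^b$ and $\varphi^{bc}$ when $J=\{b\}$ and $J=\{b,c\}$. Each $S^J$ is independent of the deleted tours and has the law of $S^\emptyset=\sum_{b\le N}\kappa_b$. For each $y$, $\varphi^\emptyset(y)\to0$ almost surely.

Deleting tour $b\le N$ brings in at most $\tau_b$ new tours, so

$$
(6.5)\qquad |S^\emptyset-S^b|\le1(b\le N)\,\Xi_b,\qquad \Xi_b=\kappa_b+\sum_{l=1}^{\tau_b}\kappa_{N+l}.
$$

The event $\{b\le N\}$ is independent of $\xi_b$, and $N$ is a stopping time. Given $b\le N$, the pair $(\xi_b,\Xi_b)$ therefore has the law of $(\xi,\Xi)$, where $\Xi=\kappa+\sum_{l\le\tau}\kappa_l'$ and the $\kappa_l'$ come from independent tours. In particular,

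$$
E\{\Xi(y)|\xi\}\le mH(y),\qquad E\Xi(y)=m+m^2.
$$

LEMMA 6.3. (i) *The sum $\sum_{b<N}\eta_b\{|w|\,|\varphi(S/n)-\varphi^\emptyset|\}$ is $o_p(n)$. If $\|w\|<\infty$, it is $o_p(n^{1/2})$.*

(ii) $E\sum_{b\le N}\Lambda_b(|w|\,|\varphi^\emptyset-\varphi^b|)\le4mn\delta_n$.

(iii) *$n^{-1}\sum_{i\le n}|w(Y_i)\varphi(K_i)|\to0$ in probability.*

PROOF. We have $|S-S^\emptyset|\le\kappa_0+\kappa_N$. By Lemma 6.1(ii), the expectation of the sum in (i) on the event $\{\tau_N\le L\}$ is at most

$$
4mn\bigl[\nu\{|w|\min(1,\kappa_0/n)\}+L\,E\nu\{|w|\min(1,\kappa/n)\}\bigr]=o(n).
$$

Now $n\min(1,x/n)^2$ is bounded by $x$ and tends to zero. When $\|w\|<\infty$, the Cauchy–Schwarz inequality and dominated convergence therefore improve the bound to $o(n^{1/2})$. Since $\tau_N=O_p(1)$, part (i) follows.

Part (ii) follows from (6.5) and Jensen's inequality, applied conditionally on $\xi$.

For (iii), the tours $\xi_0$ and $\xi_N$ contribute $O_p(1/n)$. By (i) and (ii), we may use $\varphi^b$ in each remaining tour $b$. Finally, $E\sum_{b\le n}\eta_b(|w\varphi^b|)=mnE\nu(|w\varphi^\emptyset|)=o(n)$. ∎

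The next lemma needs no moment of $\tau$ beyond the first. Its covariance inequality is a familiar device in the study of algorithmic stability; see, for example, [3].

LEMMA 6.4. *If $\|w\|<\infty$, then $E\{\sum_{b\le N}\Delta_b(w\varphi^b)\}^2=o(n)$.*

PROOF. For distinct $b,c\le n$, put

$$
\iota_b=1(b\le N),\qquad \iota_b^c=1\Bigl(\sum_{a<b,\ a\ne c}\tau_a<n_0\Bigr),
$$

$$
R_b=\iota_b\Delta_b(w\varphi^b),\qquad R_b^c=\iota_b^c\Delta_b(w\varphi^{bc}).
$$

Let $E_b$ denote integration over $\xi_b$. Then $E_bR_b=0$, so

$$
E(R_bR_c)=E\{(R_b-E_cR_b)(R_c-E_bR_c)\}.
$$

Since $R_b^c$ does not depend on $\xi_c$, we have $E(R_b-E_cR_b)^2\le E(R_b-R_b^c)^2$. Hence

$$
(6.6)\qquad E\Bigl(\sum_bR_b\Bigr)^2\le\sum_bER_b^2+\sum_{b\ne c}E(R_b-R_b^c)^2.
$$

By Lemma 6.1(i), the first sum is at most $CnE\|w\varphi^\emptyset\|^2=o(n)$. The same lemma gives

$$
(6.7)\qquad E(R_b-R_b^c)^2\le CE\|w(\varphi^b-\varphi^{bc})\|^2+CE\{|\iota_b-\iota_b^c|\,\|w\varphi^{bc}\|^2\}.
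$$

Apply (6.5) to the sequence with tour $b$ removed. The first term in (6.7) is then at most $C\nu\{w^2E\min(1,\Xi/n)^2\}$. This bound does not depend on $b$ or $c$, and it is $o(1/n)$ by dominated convergence.

The second term vanishes for $c>b$. For $c<b$, relabel the sequence with both tours removed. The expectation becomes

$$
E\{1(n_0-\tau'\le L_{b-2}<n_0)\,\|w\varphi^\emptyset\|^2\},
$$

where $\tau'$ is an independent tour length. At most $\tau'$ values of $b$ satisfy the inequalities. The sum over $b$ and $c$ is therefore at most $nmE\|w\varphi^\emptyset\|^2=o(n)$. Substitution in (6.6) completes the proof. ∎

6.2. *Proof of Theorem 3.1.* Part (i) follows from (6.4), Lemmas 6.2 and 6.3(iii), and the ergodic theorem.

For (ii), the same bound (6.4), together with Lemmas 6.1(ii), 6.2 and 6.3(i), gives

$$
n\hat I_n=\sum_{b\le N}\eta_b\{w(1+\varphi^\emptyset)\}+O_p(n\delta_n\log n)+o_p(n^{1/2}).
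$$

The sum on the right equals

$$
\sum_{b\le N}\Delta_b(w)+\sum_{b\le N}\Delta_b(w\varphi^b)+\sum_{b\le N}\Delta_b\{w(\varphi^\emptyset-\varphi^b)\}+n\nu\{w\min(1,2S^\emptyset/n)\}.
$$

The first term is $M_n+O_p(1)$, since the difference involves only $\xi_0$ and $\xi_N$. The second is $o_p(n^{1/2})$ by Lemma 6.4. The third is $O_p(n\delta_n)$ by Lemma 6.3(ii). The last differs from $nI$ by at most $n\nu\{|w|1(S^\emptyset<n/2)\}$. On the event $\{N>r\}$, whose probability tends to one, this bound has expectation at most $n\nu(|w|u_n)\le Cn\delta_n$. This proves (3.1).

For $x\ge1$, the quantity $n^{1/2}(\log n)\min(1,x/n)$ tends to zero and is bounded by $Cx^{1/2}\log(1+x)$. Condition (B) thus implies

$$
(6.8)\qquad \delta_n\log n=o(n^{-1/2}).
$$

By Anscombe's theorem, $n^{-1/2}M_n$ has the limit $N(0,E\Delta(w)^2/m)$ for every initial law. Under $\Pi$, its increments are stationary ergodic martingale differences with variance $\sigma^2$. The martingale central limit theorem identifies the limiting variance as $\sigma^2$, which proves (iii). ∎

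6.3. *Proof of Theorem 3.2.* For $x\in\mathbb R^n$, let $|x|_n^2$ be the right side of (3.2) with $x_i$ in place of $\hat w_i$. Then $|\cdot|_n$ is a seminorm. Since $\sum_ja_{ji}=1$, we have $|x|_n^2\le n^{-1}\sum_ix_i^2$. Also,

$$
\frac1n\sum_i\{\hat w_i-w(Y_i)\}^2\le\frac1n\sum_iw(Y_i)^2|\varphi(K_i)|+nA_n^2=o_p(1).
$$

Here we used Lemma 6.3(iii) with $w^2$ in place of $w$, together with Lemma 6.2 and (6.8).

We can approximate $w$ in $L^2(\nu)$ by bounded functions. It therefore suffices to show that, for $|h|\le1$,

$$
(6.9)\qquad |(h(Y_i))_{i\le n}|_n^2\to\Pi\{Q(h^2)-(Qh)^2\}\quad\text{in probability}.
$$

We first claim that every bounded measurable $F$ satisfies

$$
(6.10)\qquad \frac1n\sum_{j=1}^n\Bigl|\frac1n\sum_{i=1}^nF(Z_{j-1},Y_i)-\nu\{F(Z_{j-1},\cdot)\}\Bigr|=o_p(1).
$$

We may assume that $|F|\le1$ and $\nu\{F(z,\cdot)\}=0$ for all $z$. For a state $z$ in tour $b\ge0$,

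$$
\Bigl|\sum_iF(z,Y_i)\Bigr|\le\max_{l\le n}\Bigl|\sum_{c\le l,\ c\ne b}\eta_c\{F(z,\cdot)\}\Bigr|+3\max_{0\le c\le n}\tau_c.
$$

The last term is $o_p(n)$. Given $\xi_b$, the summands in the first term are independent, centered and bounded by $\tau_c$. Split them according to whether $\tau_c\le L$, and apply Doob's inequality. The conditional mean of the first term is then at most $2Ln^{1/2}+2nE\{\tau1(\tau>L)\}$, uniformly in $z$. Summing over the states of tours $0,\ldots,n$, and letting $n\to\infty$ and then $L\to\infty$, proves (6.10).

Now put $a'_{ji}=n^{-1}\min\{k(Z_{j-1},Y_i),L\}$. By (6.10), $n^{-1}\sum_{i,j}a'_{ji}\to1-\epsilon_L$ in probability, where

$$
\epsilon_L=(\Pi\otimes\nu)\{(k-L)^+\}\to0\quad\text{as }L\to\infty.
$$

We have $(a'_{ji}-a_{ji})^+\le L|\varphi(K_i)|/n$ and $n^{-1}\sum_{i,j}a_{ji}=1$. Lemma 6.3(iii), applied with $w=1$, therefore gives

$$
\frac1n\sum_{i,j}|a_{ji}-a'_{ji}|\le\epsilon_L+o_p(1).
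$$

Applying (6.10) again and letting $L\to\infty$, we obtain

$$
\frac1n\sum_j\Bigl|\sum_ia_{ji}h(Y_i)^l-Q(h^l)(Z_{j-1})\Bigr|=o_p(1),\qquad l=0,1,2.
$$

For each $j$, the minimum over $c$ may be restricted to $[-1,1]$. It is then a Lipschitz function of these three weighted sums. The ergodic theorem yields (6.9). ∎

6.4. *Proof of Corollary 3.1.* For $0<a<t/(t+d)$, Hölder's inequality gives

$$
\nu(p^{-a})\le\Bigl\{\int(1+|y|)^tp(y)\,dy\Bigr\}^{1-a}\Bigl\{\int(1+|y|)^{-t(1-a)/a}\,dy\Bigr\}^a<\infty.
$$

Since $q$ is bounded, $H\le C\tau(1+1/p)$. Regard $E\Lambda$ as a finite measure on pairs $(\xi,y)$. Under this measure,

$$
w\in L^\alpha,\qquad \tau^{1/2}\in L^{2\beta},\qquad (1+1/p)^{1/2}\in L^{2a}.
$$

By (3.3), we can choose $a$ with $1/\alpha+1/(2\beta)+1/(2a)<1$. Hölder's inequality then gives $E\Lambda(|w|H^{1/2+\epsilon})<\infty$ for some $\epsilon>0$. As $\alpha>2$, Condition (B) holds. Theorems 3.1 and 3.2 give the last assertion. ∎

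6.5. *Proof of Theorem 3.3.* Condition (C) says that $E\tau^2$, $E\eta(\kappa)$ and $E\|\kappa\|^2$ are finite. Put $e_b=\kappa_b-\tau_b$ and $\ell=\lfloor n/m\rfloor$. Then $Ee_b(y)=0$, $\nu(e_b)=0$ and $E\|e_b\|^2<\infty$.

Let $g(x)=x^2/\max(|1+x|,1/2)$. By Lemma 6.2, with probability tending to one,

$$
(6.11)\qquad n(1-\hat I_n/I)=\sum_{i=1}^n(K_i-1)-\sum_{i=1}^ng(K_i-1).
$$

Choose an interval $\mathcal N$ of positive integers that contains $\ell$, has length $o(n)$, and contains $N-1$ and $N$ with probability tending to one. We work on this event.

*The second sum in* (6.11). Define

$$
D_b=\frac1n\sum_{c\le\ell,\ c\ne b}e_c,\qquad D_b^*=\max_{l\in\mathcal N}\Bigl|\sum_{c\le l,\ c\ne b}e_c-nD_b\Bigr|+\max_{c\in\mathcal N,\ c\ne b}H_c.
$$

Both functions are independent of $\xi_b$. Uniformly in $b$, we have $E\|D_b\|^2\le C/n$ and, by Doob's inequality, $E\|D_b^*\|^2\le C|\mathcal N|=o(n)$. For $b\le N$,

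$$
|S/n-1-D_b|\le(H_0+H_b+D_b^*)/n.
$$

The function $g^{1/2}$ is Lipschitz and differs from $|1+x|^{1/2}$ by a bounded function. Hence

$$
|g(x)^{1/2}-g(x')^{1/2}|^2\le C\omega(|x-x'|),\qquad \omega(x)=\min(x,x^2).
$$

Since $n\omega(x/n)$ is bounded by $x$ and tends to zero, dominated convergence and Condition (C) give

$$
E\sum_{b\le n}\eta_b\Bigl\{\omega\Bigl(\frac{H_0+H_b+D_b^*}n\Bigr)\Bigr\}\le Cn\,\nu\{\omega(H_0/n)\}+Cn\,E\eta\{\omega(H/n)\}+o(1)\to0.
$$

Thus, by Minkowski's inequality and (6.1), we may drop the initial segment and replace $K_i-1$ by $D_b(Y_i)$ in each tour $b$. This changes the square root of the sum by $o_p(1)$.

For almost every $y$, the variables $nD_b(y)^2$ are uniformly integrable, being squares of normalized sums of centered i.i.d. variables with finite variance. Also $|g(x)-x^2|\le Cx^2\min(1,|x|)$. Dominated convergence now gives $nE\nu\{|g(D_b)-D_b^2|\}\to0$, uniformly in $b$. Finally, $E\sum_{b\in\mathcal N}\eta_b(D_b^2)\to0$. Consequently

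$$
\sum_ig(K_i-1)=\sum_{b\le\ell}\eta_b(D_b^2)+o_p(1),
$$

and both sides are $O_p(1)$. We claim that

$$
(6.12)\qquad \sum_{b\le\ell}\eta_b(D_b^2)=\frac1n\Bigl\|\sum_{c\le\ell}e_c\Bigr\|^2+o_p(1).
$$

The square roots of the two main expressions are seminorms in $(e_c)$. Their second moments are at most $CE\|e\|^2$, and this bound holds for any centered square-integrable function of the tour in place of $e$. We may therefore replace $e$ by its projection $e^{(L)}$ on the span of $v_1,\ldots,v_L$. In that case (6.12) follows from

$$
\max_{b\le\ell}|\nu(e_bv_l)|=o_p(n^{1/2}),\qquad \frac1n\sum_{b\le\ell}\eta_b(v_lv_{l'})\to1(l=l').
$$

*The first sum in* (6.11). It equals

$$
\frac1n\sum_{i=1}^n\sum_{j=0}^{n-1}\{k(Z_j,Y_i)-1\}.
$$

For fixed $z$ and $y$, the strong law gives, almost surely,

$$
\max_{l<n}\Bigl|\sum_{b\le l}\eta_b\{k(z,\cdot)-1\}\Bigr|+\max_{l<n}\Bigl|\sum_{c\le l}e_c(y)\Bigr|=o(n).
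$$

Hence the terms pairing $\xi_0$ with the tours $b<N$ contribute $o_p(1)$. The same holds for $\xi_N$, by Lemma 6.1(ii) with $F$ equal to the minimum of one and the bound obtained by summing these absolute values over the states of the last tour and dividing by $n$. Terms with both indices in $\xi_0$ or $\xi_N$ contribute $O_p(1/n)$. What remains is $n^{-1}\sum_{b,c<N}\eta_b(e_c)$.

The diagonal terms are i.i.d. and integrable. For $b\ne c$, the variable $\eta_b(e_c)=\Delta_b(e_c)+\nu(\kappa_be_c)$ is square integrable and has conditional mean zero given either tour. Thus $\sum_{b,c\le l,\ b\ne c}\eta_b(e_c)$ is a martingale in $l$, with increments of second moment $O(l)$. By Doob's inequality, its oscillation on $\mathcal N$ is $o_p(n)$. Hence

$$
(6.13)\qquad \sum_i(K_i-1)=\frac1n\sum_{b,c\le\ell}\eta_b(e_c)+o_p(1).
$$

*The limit.* Since $\nu(e_be_c)=\nu(\kappa_be_c)$, equations (6.11)–(6.13) yield

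$$
n(1-\hat I_n/I)=\frac1n\sum_{b,c\le\ell}\Delta_b(e_c)+o_p(1).
$$

The diagonal part converges to $E\Delta(e)/m$, which equals $E\Delta(\kappa)/m$ because $\Delta(1)=0$. By Lemma 6.1(i), replacing $e$ by $e^{(L)}$ changes the off-diagonal part by a variable with second moment at most $CE\|e-e^{(L)}\|^2$. For $e^{(L)}$, the central limit theorem and the law of large numbers give the limit

$$
\sum_{l\le L}\{W_lG_l-E(W_lG_l)\}.
$$

The same second moment bound and Fatou's lemma show that these partial sums are Cauchy in quadratic mean. Letting $L\to\infty$ proves (3.4). ∎

6.6. *Proof of Theorem 3.4.* Let $\tilde P=P-s\otimes\psi$. Its density is nonnegative and dominated by that of $P$, so $\tilde P$ is a Hilbert–Schmidt contraction on $L^2(\Pi)$. Regeneration is certain, so $\tilde P^j1\to0$ pointwise. Since bounded functions are dense, $\tilde P^j\to0$ strongly, and therefore $\|\tilde P^j\tilde P\|_{\rm HS}\to0$. By submultiplicativity, $\sum_{j\ge1}\|\tilde P^j\|_{\rm HS}<\infty$.

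The expected counting measure of pairs $(Z_i,Z_{i+j})$ within a tour is $m\,\Pi(dz)\tilde P^j(z,dz')$. The Cauchy–Schwarz inequality gives

$$
(6.14)\qquad E\sum_{i,j\in\xi,\ i\ne j}|h(Z_j,Z_i)|\le C\|h\|_{L^2(\Pi\otimes\Pi)}.
$$

The function $k(z,\cdot)$ is the conditional expectation under $\Pi$, given $Y$, of the density of $P(z,\cdot)$. Hence $k\in L^2(\Pi\otimes\nu)$.

Apply (6.14) with $h(Z_j,Z_i)$ equal to $1$, to $k(Z_j,y)k(Z_i,y)$ and to $k(Z_j,Y_i)$, and use (2.1) for the diagonal terms. This shows in turn that $E\tau^2$, $E\|\kappa\|^2$ and $E\eta(\kappa)$ are finite, which proves (i).

In (ii), $k$ depends on $z$ only through $u$, and

$$
k(u,y)=\frac{\pi(y,u)}{\pi(y)\pi(u)}=1+\sum_l\lambda_la_l(u)v_l(y)
$$

in $L^2(\Pi\otimes\nu)$, for orthonormal centered systems $(a_l)$ and $(v_l)$. The density of $P$ with respect to $\Pi$ is $k(u,y')$, and $E_\Pi k(U_0,Y_0)=(\Pi\otimes\nu)(k^2)<\infty$. So (i) and Theorem 3.3 apply. Any vectors added to complete $(v_l)$ to a basis have $G_l=0$.

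Let $h_L=k-1-\sum_{l\le L}\lambda_la_l\otimes v_l$. Then $e-e^{(L)}=\sum_{j\in\xi}h_L(U_j,\cdot)$. Combining (6.14) with

$$
E_\Pi|h_L(U_0,Y_0)|=(\Pi\otimes\nu)(|h_L|k)\to0,
$$

we obtain $E\eta(e-e^{(L)})\to0$. The Cauchy–Schwarz inequality also gives $E\nu\{\kappa(e-e^{(L)})\}\to0$. Therefore $E\Delta(\kappa)/m=\sum_lE(W_lG_l)$, and the limit in (3.4) is $\sum_lW_lG_l$.

To identify this limit, consider the stationary chain. Ergodicity implies $\lambda_l<1$, since otherwise $a_l(U_i)$ would be constant in $i$. Put

$$
\varepsilon_{il}=v_l(Y_i)-\lambda_la_l(U_{i-1}),\qquad \varepsilon'_{il}=a_l(U_i)-\lambda_lv_l(Y_i).
$$

These are mutually uncorrelated martingale differences with variances $1-\lambda_l^2$. They satisfy

$$
a_l(U_i)=\lambda_l^2a_l(U_{i-1})+\lambda_l\varepsilon_{il}+\varepsilon'_{il}.
$$

Since $Qv_l=\lambda_la_l$, summing over $i$ and applying the martingale central limit theorem gives

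$$
W_l=(1-\lambda_l^2)^{1/2}\zeta_l,\qquad G_l=\lambda_l(1-\lambda_l^2)^{-1/2}(\lambda_l\zeta_l+\zeta'_l).
$$

Multiplying yields (3.5). ∎

6.7. *Proof of Proposition 4.1.* In the first example, Condition (A) is immediate. The tour length is geometric, $H\le2\tau/p$, and $\nu(p^{-a})<\infty$ for $a<t/(1+t)$. Hölder's inequality gives the moment assertion.

Let $N_j$ and $N'_j$ count the visits to $[j,j+1)$ at times $1,\ldots,n$ and $0,\ldots,n-1$, respectively. Then $N_j'\ge N_j$ except in at most one cell, where $N'_j=N_j-1$. Comparing harmonic and arithmetic means, we obtain

$$
\hat I_n=\sum_j\frac{2N_jp_j}{N'_j+np_j}\le\frac2n+\sum_j\frac{2N_jp_j}{N_j+np_j}\le\frac2n+1-\frac12\sum_{j:N_j=0}p_j.
$$

The number $O_n$ of occupied cells satisfies $EO_n\le\sum_j\min(1,np_j)\le Cn^{1/(1+t)}$. The unoccupied mass is at least $\sum_{j>O_n}p_j\ge C^{-1}O_n^{-t}$. Markov's inequality proves (i).

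The second chain is countable and irreducible. The mean return time to rest is $m=1+\sum_r\theta_r(J_r+1)<\infty$. Thus Condition (A) holds, with tours starting at rest, and $p=\theta_r/m$ on $\mathcal A_r$.

Take $n=1/\theta_r=2^rJ_r$. Consider the event that exactly one of the first $n+1$ tours has type $r$, and that this tour is among the first $n/(8m)$. Its probability tends to $\exp(-1)/(8m)$ as $r\to\infty$. Given this event, the preceding tours have expected total length at most $n/4$. For large $r$, the excursion is therefore complete by time $n$ with conditional probability at least $1/2$.

When this happens, the $j$th element $y$ drawn from $\mathcal A_r$ satisfies

$$
n\hat p_n(y)=\sum_{i=0}^{j-1}\frac1{J_r-i}\le\frac j{J_r-j+1}.
$$

Hence

$$
\hat I_n\ge\frac{\theta_r}m\sum_{j=1}^{J_r}\frac{J_r-j+1}j\ge\frac{\theta_rJ_r(\log J_r-1)}m\ge\frac{4^r-1}{2^rm}.
$$

The right side tends to infinity, which proves (ii). ∎
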